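\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bF}{\mathbf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bV}{\mathbf V}
\newcommand{\bL}{\mathbf L}
\newcommand{\bH}{\mathbf H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Existence Proof in Nonlinear Quasi-static Poroelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
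\noindent We give a short proof of the theorem of Bociu and Webster on weak solutions of the quasi-static Biot system whose permeability depends on the fluid content. Galerkin's method is applied directly to the nonlinear equations, and one passage to the limit covers both compressible and incompressible constituents. The construction uses no linearized problem, no fixed point map, no time discretization, no elliptic regularity and no Aubin--Lions theorem. In the incompressible case the initial fluid content must have mean zero. This hypothesis is missing from the original statement, and we prove that it is necessary. The uniqueness criterion follows from the same operator inequality as existence.
\vskip.25cm
\noindent {\em 2020 AMS}: 74F10, 76S05, 35M13, 35A01, 35D30
\end{abstract}

\section{Introduction}

Biot's equations \cite{biot} describe the slow flow of a fluid through an elastic porous solid. In models of soft tissue the permeability changes as the pores fill and empty, so it is taken to be a function of the fluid content. The constituents of such tissues are often treated as incompressible, which removes the time derivative of the pressure from the mass balance.

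The resulting problem is an implicit quasilinear evolution that has no evident monotone structure. Bociu and Webster \cite{BW} proved that it has weak solutions, by a multi-valued fixed point argument followed by a singular limit. Bociu, Muha and Webster \cite{BMW} later gave a single-valued fixed point argument for the incompressible case. In both proofs, the fluid content is shown to be compact by first gaining spatial regularity for it from the equations of elasticity.

{\bf In summary}: That regularity is not needed. If $M$ denotes the linear map from pressure to fluid content, then positivity alone gives
$$\|Mq\|_{L^2}^2\le C\,\|Mq\|_{H^{-1}}\,\|q\|_{H^1_0}.$$
For Galerkin approximations of the nonlinear problem, the energy estimate bounds the pressures in $H_0^1$, and the mass balance makes the fluid contents converge in $H^{-1}$. The inequality then makes them converge in $L^2$, which is all that the nonlinearity requires.

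\subsection{PDE Model}

Let $\Omega\subset\reals^3$ be a bounded connected Lipschitz domain with boundary $\Gamma$, and let $Q=\Omega\times(0,T)$. (If $\Omega$ has several components, each is treated separately.) The unknowns are the displacement $\bu$ and the pressure $p$. The data are a body force $\bF$, a fluid source $S$, an initial fluid content $d_0$ and a storage coefficient $c_0\ge0$; the incompressible case is $c_0=0$. As in \cite{BW}, the Lam\'e and Biot--Willis constants are normalized to one.
\vskip.2cm
\noindent\underline{PDE System:}
\begin{equation}\label{system}
\begin{cases}
-\Delta\bu-2\nabla(\nabla\cdot\bu)+\nabla p=\bF&\text{in } Q,\\
\zeta_t-\nabla\cdot[k(\zeta)\nabla p]=S,\qquad \zeta=c_0p+\nabla\cdot\bu&\text{in } Q,\\
\bu=\mathbf 0,\quad p=0&\text{on }\Gamma\times(0,T),\\
\zeta(0)=d_0&\text{in }\Omega.
\end{cases}
\end{equation}

\begin{assumption}[Permeability and Data]\label{A}
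The function $k:\reals\to\reals$ is continuous, with $0<k_1\le k\le k_2<\infty$. The data satisfy $c_0\ge 0$, $d_0\in L^2(\Omega)$, $S\in L^2(0,T;H^{-1}(\Omega))$ and $\bF\in H^1(0,T;\bH^{-1}(\Omega))$.
\end{assumption}

\section{Main Results}

\subsection{Notation and Classical Tools}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for duality pairings. Boldface spaces consist of vector fields. The space $V=H_0^1(\Omega)$ carries the norm $\|q\|_V=\|\nabla q\|$, and $\bV=\bH_0^1(\Omega)$ carries the elastic inner product
$$e(\bu,\bw)=(\nabla\bu,\nabla\bw)+2(\nabla\cdot\bu,\nabla\cdot\bw).$$
In particular $\|\nabla\cdot\bw\|\le\|\bw\|_{\bV}$. Constants hidden in $\lesssim$ depend only on $\Omega$, $T$, $k_1$ and $k_2$.

Besides elementary Hilbert space and integration theory, we use four textbook facts. The first two drive the construction. The third serves only to estimate the initial datum, and the fourth only to read off \eqref{est3} once the solution has been found.
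\begin{itemize}
\item[(F1)] {\em Rellich's theorem.} The embedding $V\subset L^2(\Omega)$ is compact, and hence so is its adjoint $L^2(\Omega)\subset V'$.
\item[(F2)] {\em Carath\'eodory's theorem} \cite[Chapter 2]{CL}. Let $\Phi:[0,T]\times\reals^n\to\reals^n$ be measurable in $t$ and continuous in $a$, with $|\Phi(t,a)|\le m(t)(1+|a|)$ for some $m\in L^1(0,T)$. Then $a'=\Phi(t,a)$ has an absolutely continuous solution on $[0,T]$ for each initial value.
\item[(F3)] {\em Range of the divergence} \cite[Chapter I, Section 2]{GR}. Each $d\in L^2(\Omega)$ of mean zero equals $\nabla\cdot\bv$ for some $\bv\in\bV$ with $\|\bv\|_{\bV}\lesssim\|d\|$.
\item[(F4)] {\em Regularity in elasticity} \cite[Section 6.3]{ciarlet}. If $\Omega$ is of class $\mathcal C^2$, $\mathbf G\in\bL^2(\Omega)$, and $\bu\in\bV$ satisfies $e(\bu,\bw)=(\mathbf G,\bw)$ for all $\bw\in\bV$, then $\|\bu\|_{\bH^2(\Omega)}\lesssim\|\mathbf G\|$.
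\end{itemize}

\subsection{Weak Solutions}

We use the notion of solution from \cite{BW}.\footnote{Theorem numbers for \cite{BW} refer to the arXiv version. We correct two misprints there: the sign of the $\zeta_t$ term in the definition of weak solution, and a missing square on $\|p\|_{L^2(0,T;V)}$ in the first estimate. Both appear in the correct form in the proofs of \cite{BW}.}

\begin{definition}[Weak solutions]\label{weak}
A pair $\bu\in L^2(0,T;\bV)$, $p\in L^2(0,T;V)$ is a weak solution of \eqref{system} if $\zeta=c_0p+\nabla\cdot\bu$ belongs to $H^1(0,T;V')$, if $\zeta(0)=d_0$ in $V'$, and if
\begin{align}
\int_0^T\big[e(\bu,\bw)-(p,\nabla\cdot\bw)\big]dt&=\int_0^T\langle\bF,\bw\rangle\,dt&&\forall\,\bw\in L^2(0,T;\bV),\label{mom}\\
\int_0^T\big[\langle\zeta_t,q\rangle+(k(\zeta)\nabla p,\nabla q)\big]dt&=\int_0^T\langle S,q\rangle\,dt&&\forall\,q\in L^2(0,T;V).\label{mass}
\end{align}
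\end{definition}

For each $q\in V$, the function $\langle\zeta(t),q\rangle$ is then absolutely continuous on $[0,T]$ with initial value $(d_0,q)$. We measure the data by
$$\mathcal D=\|d_0\|^2+\frac1{c_0}\Big(\int_\Omega d_0\Big)^2+\|S\|^2_{L^2(0,T;V')}+\|\bF\|^2_{H^1(0,T;\bV')},$$
where the second term is omitted if $c_0=0$.

\subsection{Statements and Comparison to Previous Literature}

The main result is \cite[Theorem 2.2]{BW}, in the following form.

\begin{theorem}[Existence]\label{main}
Let Assumption \ref{A} hold, and if $c_0=0$ suppose that $\int_\Omega d_0=0$. Then \eqref{system} has a weak solution satisfying
\begin{align}
c_0\|p\|^2_{L^\infty(0,T;L^2(\Omega))}+\|\bu\|^2_{L^\infty(0,T;\bV)}+\|p\|^2_{L^2(0,T;V)}&\lesssim\mathcal D,\label{est1}\\
\|\zeta_t\|_{L^2(0,T;V')}&\lesssim\|p\|_{L^2(0,T;V)}+\|S\|_{L^2(0,T;V')}.\label{est2}
\end{align}
If moreover $\Omega$ is of class $\mathcal C^2$ and $\bF\in \bL^2(Q)$, as is assumed in \cite{BW}, then
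\begin{equation}\label{est3}
\|\bu\|^2_{L^2(0,T;\bH^2(\Omega))}\lesssim\|p\|^2_{L^2(0,T;V)}+\|\bF\|^2_{\bL^2(Q)}.
\end{equation}
\end{theorem}

The statement in \cite{BW} allows any $d_0\in L^2(\Omega)$ when $c_0=0$, and does not display the dependence of the constant on $c_0$. The next result shows that nothing has been lost.

\begin{proposition}[Compatibility]\label{compat}
Under Assumption \ref{A}, every weak solution satisfies
$$\Big|\int_\Omega d_0\Big|\le|\Omega|^{1/2}\,\|c_0p\|_{L^\infty(0,T;L^2(\Omega))}.$$
\end{proposition}

Thus no weak solution exists if $c_0=0$ and $\int_\Omega d_0\ne0$, and for $c_0>0$ the second term of $\mathcal D$ cannot be dropped from \eqref{est1}. Theorem \ref{main} therefore covers every case in which the original statement is true. The mean-zero hypothesis is also made in \cite{BMW}.

For completeness we include the uniqueness criterion \cite[Theorem 2.3]{BW}, without its assumptions on $p_t$ and on the initial displacement.

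\begin{theorem}[Uniqueness]\label{unique}
Let Assumption \ref{A} hold and let $k$ be globally Lipschitz. If a weak solution satisfies $\nabla p\in L^2(0,T;\bL^\infty(\Omega))$, then it is the only weak solution.
\end{theorem}

\noindent{\bf Relation to Previous Literature:} The first constructions for permeabilities of this type are due to Cao, Chen and Meir \cite{cao} for $c_0>0$, and to Bociu, Guidoboni, Sacco and Webster \cite{bgsw} for $c_0=0$. Both discretize in space and in time. Time discretization is also used for a coupled version of the model in \cite{BCMW}.

The proof in \cite{BW} first solves a linear problem with frozen permeability and $c_0>0$. It then shows that the set-valued solution map satisfies the hypotheses of the Bohnenblust--Karlin theorem, and finally lets $c_0\searrow0$. The simplest earlier proof known to us is that of \cite{BMW}, which treats $c_0=0$ and also allows other boundary conditions for the pressure. It starts from the linear existence theory, proves that the linear solution is unique, and finds a fixed point of the solution map. That map is compact by elliptic regularity and the Aubin--Lions theorem, and the authors point out that their argument needs some gain of regularity for $\nabla\cdot\bu$. The proof below has none of these stages, and so it also gives existence on any Lipschitz domain with $\bF$ only in $H^1(0,T;\bV')$.

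The ingredients are not new. The elimination of $\bu$ through a pressure-to-dilation map goes back to Auriault and Sanchez-Palencia \cite{ASP} and Showalter \cite{show}, and the translation that removes $\bF$ is taken from \cite{BW}. Our approximate equations are those of \cite[Appendix B]{BW}, with the permeability left unfrozen. Galerkin's method for abstract degenerate equations was studied by Kuttler \cite{kuttler}. Step II below is the usual first step in proofs of the Aubin--Lions theorem \cite{lions}. Pairing a sequence that is controlled in space with one that is controlled in time is a familiar device for degenerate parabolic equations \cite{AL,DS,moussa}. In Section \ref{sec:unique}, the mollification in time follows \cite{BMW} and the Gr\"onwall argument follows \cite{BW}. Our contribution is the observation that, with inequality \eqref{key}, these standard tools solve the nonlinear problem in a single limit.

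\section{The Fluid Content Operator and the Data}\label{sec:ops}

\subsection{Pressure to Fluid Content Map}

For $q\in L^2(\Omega)$, the Riesz theorem gives a unique $\bu_q\in\bV$ such that
$$e(\bu_q,\bw)=(q,\nabla\cdot\bw)\qquad\forall\,\bw\in\bV,$$
and $\|\bu_q\|_{\bV}\le\|q\|$. Set $Mq=c_0q+\nabla\cdot\bu_q$. This is the operator $c_0\mathbf I+B$ of \cite{BW}. It is bounded on $L^2(\Omega)$, and it is symmetric and non-negative because $(Mq,r)=c_0(q,r)+e(\bu_q,\bu_r)$. We write
$$|q|_M^2=(Mq,q)=c_0\|q\|^2+\|\bu_q\|_{\bV}^2.$$

\begin{lemma}\label{lemM}
For every $c_0\ge0$, the form $(M\cdot,\cdot)$ is an inner product on $V$, and
\begin{equation}\label{key}
\|Mq\|^2\le(1+c_0)\,|q|_M^2\le(1+c_0)\,\|Mq\|_{V'}\|q\|_V\qquad\forall\,q\in V.
\end{equation}
\end{lemma}

\begin{proof}
If $|q|_M=0$, then $\bu_q=\mathbf 0$, so $\nabla q=\mathbf 0$, and $q=0$ because $q\in H_0^1(\Omega)$. By Cauchy--Schwarz, $\|Mq\|\le c_0\|q\|+\|\bu_q\|_{\bV}\le(1+c_0)^{1/2}|q|_M$. The last inequality in \eqref{key} is the definition of the dual norm.
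\end{proof}

\subsection{Translation of the Momentum Source}

Define $\bu_{\bF}\in H^1(0,T;\bV)$ by $e(\bu_{\bF}(t),\cdot)=\bF(t)$, and put
$$f=\nabla\cdot\bu_{\bF}\in H^1(0,T;L^2(\Omega)),\qquad g=S-f_t,\qquad h=d_0-f(0).$$
The momentum equation \eqref{mom} says exactly that $\bu=\bu_p+\bu_{\bF}$, and then $\zeta=Mp+f$.

\begin{lemma}\label{lemdata}
Under the hypotheses of Theorem \ref{main}, there is a number $K\ge0$ with $K^2\lesssim\mathcal D$ such that $|(h,q)|\le K|q|_M$ for all $q\in V$.
\end{lemma}

\begin{proof}
Let $\bar d$ be the mean of $d_0$. By (F3), $d_0-\bar d=\nabla\cdot\bv$ with $\|\bv\|_{\bV}\lesssim\|d_0\|$. Hence
$$(h,q)=(\bar d,q)+e\big(\bu_q,\bv-\bu_{\bF}(0)\big).$$
The first term vanishes if $c_0=0$, and otherwise its modulus is at most $c_0^{-1/2}\|\bar d\|\,|q|_M$. The modulus of the second is at most $(\|\bv\|_{\bV}+\|\bF(0)\|_{\bV'})|q|_M$, and $\|\bF(0)\|_{\bV'}\lesssim\|\bF\|_{H^1(0,T;\bV')}$.
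\end{proof}

\section{Existence of Solutions -- Proof of Theorem \ref{main}}\label{sec:exist}

\noindent\underline{Step I: Approximate solutions.} Take a linearly independent sequence with dense span in $V$. Orthonormalize it with respect to $(M\cdot,\cdot)$ to obtain $w_1,w_2,\dots$, and let $V_n=\operatorname{span}\{w_1,\dots,w_n\}$. We look for $p_n=\sum_{j\le n}a_j(t)w_j$ such that $\zeta_n=Mp_n+f$ satisfies
\begin{equation}\label{gal}
(\partial_t\zeta_n,q)+(k(\zeta_n)\nabla p_n,\nabla q)=\langle S,q\rangle,\qquad(\zeta_n(0),q)=(d_0,q)\qquad\forall\,q\in V_n.
\end{equation}
This is the system of ordinary differential equations
$$a_j'=\langle g,w_j\rangle-\big(k(Mp_n+f)\nabla p_n,\nabla w_j\big),\qquad a_j(0)=(h,w_j),\qquad j\le n.$$
Its right side is measurable in $t$, continuous in $a$ by dominated convergence, and bounded by $C_n(\|g(t)\|_{V'}+|a|)$. So (F2) gives a solution on $[0,T]$.

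Taking $q=p_n(t)$ in \eqref{gal} yields
$$\frac12\frac{d}{dt}|p_n|_M^2+k_1\|p_n\|_V^2\le\langle g,p_n\rangle\le\frac1{2k_1}\|g\|_{V'}^2+\frac{k_1}2\|p_n\|_V^2.$$
Also $|p_n(0)|_M^2=(h,p_n(0))\le K|p_n(0)|_M$ by Lemma \ref{lemdata}. Therefore, for all $n$ and $t$,
\begin{equation}\label{energy}
|p_n(t)|_M^2+k_1\int_0^t\|p_n\|_V^2\,ds\le R^2:=K^2+k_1^{-1}\|g\|^2_{L^2(0,T;V')}\lesssim\mathcal D.
\end{equation}

\vskip.2cm
\noindent\underline{Step II: Convergence in $V'$.} By \eqref{energy}, along a subsequence,
$$p_n\rightharpoonup p\ \text{ in }L^2(0,T;V),\qquad\bJ_n:=k(\zeta_n)\nabla p_n\rightharpoonup\bJ\ \text{ in }\bL^2(Q).$$
Define $\zeta\in H^1(0,T;V')$ by
\begin{equation}\label{zeta}
\zeta(t)=d_0+\int_0^t(S+\nabla\cdot\bJ)\,ds.
\end{equation}
Fix $t\in[0,T]$ and $q\in\bigcup_jV_j$. Integrating \eqref{gal} in time, we have for large $n$
$$(\zeta_n(t),q)=(d_0,q)+\int_0^t\big[\langle S,q\rangle-(\bJ_n,\nabla q)\big]ds\ \longrightarrow\ \langle\zeta(t),q\rangle.$$
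By \eqref{key} and \eqref{energy}, $\|\zeta_n(t)\|$ is bounded uniformly in $n$ and $t$. By (F1), the sequence $\zeta_n(t)$ is therefore relatively compact in $V'$, and the last display shows that its only limit point is $\zeta(t)$. So $\zeta_n(t)\to\zeta(t)$ in $V'$ for each $t$, and dominated convergence gives
$$\zeta_n\to\zeta\ \text{ in }L^2(0,T;V').$$
Since also $\zeta_n=Mp_n+f\rightharpoonup Mp+f$ in $L^2(Q)$, we have $\zeta=Mp+f$.

\vskip.2cm
\noindent\underline{Step III: The nonlinear term.} We now know that $\zeta_n-\zeta=M(p_n-p)$, so \eqref{key} gives
$$\|\zeta_n-\zeta\|^2_{L^2(Q)}\le(1+c_0)\,\|\zeta_n-\zeta\|_{L^2(0,T;V')}\,\|p_n-p\|_{L^2(0,T;V)}\longrightarrow0.$$
Pass to a subsequence along which $\zeta_n\to\zeta$ a.e.\ in $Q$. For each $\boldsymbol\varphi\in\bL^2(Q)$, dominated convergence gives $k(\zeta_n)\boldsymbol\varphi\to k(\zeta)\boldsymbol\varphi$ in $\bL^2(Q)$. Pairing this with $\nabla p_n\rightharpoonup\nabla p$ shows that $\bJ=k(\zeta)\nabla p$. Thus \eqref{zeta} is the mass balance \eqref{mass} together with the initial condition, and $(\bu,p)$ with $\bu=\bu_p+\bu_{\bF}$ is a weak solution.

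It remains to collect the estimates. The bounds \eqref{energy} define a closed convex subset of $L^2(0,T;V)$, so $p$ satisfies them for a.e.\ $t$. Since $\|\bu(t)\|_{\bV}\le|p(t)|_M+\|\bF(t)\|_{\bV'}$, this proves \eqref{est1}. Estimate \eqref{est2} follows from $\zeta_t=S+\nabla\cdot[k(\zeta)\nabla p]$, and \eqref{est3} is (F4) with $\mathbf G=\bF(t)-\nabla p(t)$. \qed

\begin{remark}
If $k(\zeta)$ is replaced by a given measurable function of $(\mathbf x,t)$ with values in $[k_1,k_2]$, the same proof gives the linear result \cite[Theorem 2.1]{BW}.
\end{remark}

\section{Compatibility and Uniqueness -- Proofs of Proposition \ref{compat} and Theorem \ref{unique}}\label{sec:unique}

Nothing in this section is used in the proof of existence. Both results rest on a standard chain rule.

\begin{lemma}\label{chain}
Let $I$ be a bounded open interval, and let $r\in L^2(I;V)$ with $Mr\in H^1(I;V')$. Then $|r|_M^2$ agrees a.e.\ with an absolutely continuous function on $\overline I$ whose derivative is $2\langle(Mr)_t,r\rangle$.
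\end{lemma}

\begin{proof}
Let a subscript $\varepsilon$ denote mollification in time. This commutes with $M$, and $M$ is symmetric. So on any compact subinterval of $I$, for small $\varepsilon$,
$$\frac d{dt}|r_\varepsilon|_M^2=2\big\langle[(Mr)_t]_\varepsilon,r_\varepsilon\big\rangle.$$
As $\varepsilon\to0$, $|r_\varepsilon|_M^2\to|r|_M^2$ and the right side tends to $2\langle(Mr)_t,r\rangle$, both in $L^1_{\rm loc}(I)$. The latter function lies in $L^1(I)$, and it is therefore the integrable distributional derivative of $|r|_M^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compat}]
For any weak solution, $Mp=\zeta-f\in H^1(0,T;V')$. By Lemma \ref{chain}, $|p|_M$ is essentially bounded, so $c_0p$ and, by \eqref{key}, $\zeta$ lie in $L^\infty(0,T;L^2(\Omega))$. Choose $t_i\searrow0$ outside the exceptional null sets. The functions $\zeta(t_i)$ are bounded in $L^2(\Omega)$ and converge to $d_0$ in $V'$, so they converge to $d_0$ weakly in $L^2(\Omega)$. Since $\nabla\cdot\bu(t_i)$ has mean zero,
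$$\int_\Omega d_0=\lim_{i\to\infty}\int_\Omega\zeta(t_i)=\lim_{i\to\infty}\int_\Omega c_0p(t_i),$$
and Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $(\bu^1,p^1)$ and $(\bu^2,p^2)$ be weak solutions, with $\nabla p^1\in L^2(0,T;\bL^\infty(\Omega))$, and let $L$ be the Lipschitz constant of $k$. Put $r=p^1-p^2$, extended by zero to $t<0$. Since $Mr=\zeta^1-\zeta^2$ vanishes at $t=0$, Lemma \ref{chain} applies on $(-1,T)$. So $y=|r|_M^2$ has an absolutely continuous representative with $y(0)=0$. By \eqref{mass}, Young's inequality and \eqref{key}, for a.e.\ $t\in(0,T)$,
\begin{align*}
\tfrac12y'&=-(k(\zeta^2)\nabla r,\nabla r)-\big([k(\zeta^1)-k(\zeta^2)]\nabla p^1,\nabla r\big)\\
&\le-k_1\|r\|_V^2+L\|\nabla p^1\|_{\bL^\infty(\Omega)}\|Mr\|\,\|r\|_V\ \le\ \frac{(1+c_0)L^2}{4k_1}\|\nabla p^1\|^2_{\bL^\infty(\Omega)}\,y.
\end{align*}
Gr\"onwall's inequality gives $y=0$. Hence $r=0$ by Lemma \ref{lemM}, and $\bu^1-\bu^2=\bu_r=\mathbf 0$.
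\end{proof}

\end{document}
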